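# Sum over Bounces and the Lifetime of Effective Dynamics in Curved Loop Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transition amplitudes of the $k=+1$ and $k=-1$ Friedmann universes with a massless scalar field in loop quantum cosmology. Formal path integrals suggest that these amplitudes are governed by an effective Hamiltonian. We prove this with error bounds and determine when it stops being true. Let $\omega$ be the scalar momentum in Planck units. For large $\omega$, both the timeless and the deparameterized amplitudes are sums over effective trajectories with any number $r$ of cycles. Each term has the Van Vleck form, multiplied by a phase $e^{-ir/(18\omega)}$ that is absent from the effective action and is the same in both models. Among states of momentum width $o(\sqrt\omega)$, some follow an effective trajectory for $N$ cycles whenever $N\ll\omega$, and none does so when $N\gg\omega$. Narrow states return to their effective trajectory after about $\omega\ln^2\omega/\pi$ cycles.

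## I. Introduction

Spin foam models aim to express the dynamics of loop quantum gravity as a sum over histories. Such a sum is expected to be dominated by the solutions of an effective classical theory, but the error in this approximation is hard to control. Loop quantum cosmology (LQC) offers a setting in which the question can be settled, because its amplitudes are defined by a known difference operator.

Sums over histories for the flat model were obtained by Ashtekar, Campiglia and Henderson [2]. They also evaluated its phase space path integral at a saddle point and checked the result numerically [3]. Huang, Ma and Qin [1] constructed formal path integrals for $k=0,\pm1$, in the timeless and deparameterized frameworks, and read off the effective Hamiltonians. Coherent state versions followed [4]. These derivations give no error estimate. The flat model is solvable [5], but no exact solution is known for the curved models [6–8]. There the spreading of wave packets over many cycles has been estimated from numerical spectra, as it has for models with a cosmological constant [6,9,10]. Recurrence of semiclassical epochs has been argued from almost periodicity [11].

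In this paper we replace the formal correspondence of [1] by theorems for both curved models:

1. The spectrum obeys a quantization rule to all orders. Its leading term is the effective action, and its first correction is $1/(36\omega)$ (Theorem 1).
2. The amplitude is a sum over effective trajectories, with an error bound that is explicit in the number of cycles (Theorem 2).
3. The volume distribution of a state of narrow momentum width is determined for all times. This gives the sharp lifetime of the effective dynamics and the revival time (Theorem 3).

To our knowledge these results are new. We evaluate the operator amplitudes that the path integrals are meant to represent, and we do not construct a measure on paths.

The main difficulty is that the bounce occurs at volume $\sim\omega$ while curvature takes over at volume $\sim\omega^{3/2}$. No single rescaling produces a standard semiclassical problem, so the known Bohr–Sommerfeld theorems [14] do not apply directly. Neither do asymptotics of Jacobi matrices at fixed energy [13]. Our tools are classical: discrete WKB theory [12], finite-part phase integrals [15], Poisson summation [16] and the usual mechanism of revivals [17]. The new step is to make them uniform across the two scales.

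Section II sets up the models and solves the constraint asymptotically. Sections III and IV treat $k=1$ and $k=-1$. Section V derives the lifetime.

## II. The Constraint Equation of $k=0,\pm1$ LQC

We use the simplified operators of [1,5] on the lattice $v=4n$, $n\ge1$, with $\Psi_0=0$ and $\|\Psi\|^2=\sum_n|\Psi_n|^2/n$. For $k=1$, the off-diagonal part is the flat operator conjugated by a phase $e^{i\ell_0f(v)}$. We undo this conjugation exactly, which changes amplitudes only by a phase at each end point. The evolution operator is then $\Theta=12\pi G\,L$, with

$$L=-(x\nabla)^2+W(x),\qquad \nabla g(x)=g(x+\tfrac12)-g(x-\tfrac12),\tag{2.1}$$

evaluated at $x=n$. The potential is

- $W=0$ for $k=0$;
- $W=4x^2[(1+\gamma^2)(\bar\mu\ell_0/2)^2-\sin^2(\bar\mu\ell_0/2)]$ for $k=1$, where $\bar\mu\propto x^{-1/3}$;
- $W=-c^2x^{4/3}$ for $k=-1$.

From now on $k=\pm1$, and we use only that

$$W(x)=x^{4/3}w(x^{-2/3}),\qquad w\text{ smooth on }[0,1],\qquad w(0)=kc^2,\quad c>0.\tag{2.2}$$

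The Wronskian $[f,g]_n=(n+\frac12)(f_ng_{n+1}-f_{n+1}g_n)$ satisfies Green's identity

$$\frac1n\,(g\,Lf-f\,Lg)_n=[f,g]_n-[f,g]_{n-1}.\tag{2.3}$$

Put $\tau=\sqrt{12\pi G}\,(\phi_f-\phi_i)$ and $\omega=p_\phi/(\hbar\sqrt{12\pi G})$. Let $H=\sqrt L$ on the positive spectral subspace, and let $|n\rangle$ be the normalized volume eigenstates. Choose a compact interval $I\subset(0,\infty)$ and a smooth function $\chi$ supported in its interior. The deparameterized amplitude at momentum scale $\Omega$ is

$$A_{dep}=\langle n_f|\,\chi(H/\Omega)\,e^{i\tau H}\,|n_i\rangle .\tag{2.4}$$

For the timeless amplitude we use the group average of [3], with $\hat p=-i\partial_\tau$. Inserting eigenstates of $\hat p$ gives

$$A_{tls}=\int d\alpha\,\langle n_f,\tau|\chi(\hat p/\Omega)e^{i\alpha(\hat p^2-L)}|n_i,0\rangle=\Big\langle n_f\Big|\frac{\chi(H/\Omega)}{2H}e^{i\tau H}\Big|n_i\Big\rangle .\tag{2.5}$$

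It therefore suffices to study (2.4) for general $\chi$.

**Effective trajectories.** With $\theta=2b$, the effective action of [1] is

$$\mathcal S=\int(H_{\rm eff}\,d\tau-\theta\,dx),\qquad H_{\rm eff}^2=4x^2\sin^2(\theta/2)+W(x).\tag{2.6}$$

On the level set $H_{\rm eff}=\omega$, put $\lambda^2=\omega^2-W$ and define $\theta(x,\omega)\in[0,\pi]$ by $2x\sin(\theta/2)=\lambda$. The speed is $|\dot x|=x^2\sin\theta/\omega$.

The bounce is at $x_-\simeq\omega/2$, where $\theta=\pi$. For $k=1$ the recollapse is at $x_+\simeq(\omega/c)^{3/2}$, where $\theta=0$. For $k=-1$ we set $x_+=\infty$. Taking $\theta=\pi$ on $(0,x_-)$, define

$$s(x,\omega)=\int_0^x\theta\,dx',\qquad t(x,\omega)=\partial_\omega s=\int_{x_-}^x\frac{dx'}{|\dot x|}.$$

Thus $t$ is the time needed to go from the bounce to $x$.

Fix a small $\delta>0$ and let $M=M(\omega)$ be the region $(1+\delta)x_-\le x\le(1-\delta)x_+$. On $M$,

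$$\lambda\asymp\omega+x^{2/3},\qquad \theta\asymp\sin\theta\asymp\lambda/x,$$

where $\asymp$ means that the ratio is bounded above and below. All estimates are for large $\omega$. We write $\mathcal O$ for a bound that remains valid after any number of applications of $x\partial_x$ and $\omega\partial_\omega$. The symbol $O(\omega^{-\infty})$ means smaller than every power of $1/\omega$.

**Solutions between the turning points.** Insert $\Psi=\exp(i\int^x\vartheta)$ into $L\Psi=\omega^2\Psi$. Taylor expansion gives

$$e^{iE}\Big(\cos D+\frac{i}{2x}\sin D\Big)=\cos\theta,\qquad D=\vartheta+\frac{\vartheta''}6+\cdots,\quad E=\frac{\vartheta'}2+\frac{\vartheta'''}{24}+\cdots .$$

We solve this by $\vartheta\sim\theta+\vartheta_1+\vartheta_2+\cdots$, counting each derivative and each factor $1/x$ as one order. With $\mu=\frac12(\ln(x\sin\theta))'$, the first two orders give

$$\vartheta_1=i\mu,\qquad \vartheta_2=-\frac{\theta''}6+\cot\theta\Big(\frac{\mu^2}2-\frac{\mu}{2x}-\frac{\mu'}2+\frac{\theta'^2}8\Big).\tag{2.7}$$

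At order $j$, the product $\vartheta_j\sin\theta$ is a finite sum of terms built from lower orders. Each term is $\mathcal O(\theta^2\lambda^{-j})$, because $1/x\asymp\theta/\lambda$ and a term with only one small factor also contains $\sin\theta$ or a derivative. By induction,

$$\vartheta_j=\mathcal O(x^{-1}\lambda^{1-j}).$$

Moreover, $\vartheta_j$ is real for even $j$ and imaginary for odd $j$.

Borel's lemma now provides functions $Re^{\pm i\sigma}$ on $M$, with $R>0$ and $\sigma$ real, that solve the equation up to $\mathcal O(\lambda^{-\infty})$. By (2.3), the asymptotic expansion of their Wronskian is independent of $x$. We normalize $R$ so that $[R\cos\sigma,R\sin\sigma]=1+\mathcal O(\omega^{-\infty})$. Then

$$R^2x\sin\theta=1+\mathcal O(\omega^{-1}),\qquad \partial_x\sigma=\theta+\vartheta_2+\mathcal O(x^{-1}\lambda^{-3}).\tag{2.8}$$

**Solutions at the turning points.** Near a turning point $x_t$, the equation takes the form

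$$(x\nabla)^2u+Qu=0,\tag{2.9}$$

where $Q$ has a simple zero at $x_t$. At the recollapse, $u=\Psi$ and $Q=\lambda^2$. At the bounce, $\Psi_n=(-1)^nu_n$ and $Q=4x^2-\lambda^2$. The latter substitution replaces $\theta$ by $\pi-\theta$ and $\vartheta_2$ by $-\vartheta_2$.

Put $x=Xy$, with $(X,\eta)=(\omega,\omega^{-2/3})$ at the bounce and $(X,\eta)=(\omega^{3/2},\omega^{-1})$ at the recollapse. Let $h=1/\omega$ and $\rho=\omega/X$. By (2.2), $Q=\omega^2U(y,\eta)$ with $U$ smooth. Equation (2.9) then says that $u$ is annihilated by the $h$-Weyl operator with symbol

$$4y\rho^{-2}\sin^2(\rho\xi/2)-U(y,\eta)/y .$$

Since $\rho^2$ equals $1$ or $\eta$, this symbol is smooth down to $\eta=0$. Near $\xi=0$ its zero set is a graph $y=Y(\xi)$, with $Y$ even and $Y''(0)\ne0$. The $y$-derivative of the symbol does not vanish on this graph, so the transport equations are regular in the $\xi$-representation.

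The standard oscillatory integral construction [18] therefore gives

$$u(y)=h^{-1/2}\int e^{i(y\xi-G(\xi))/h}\,a(\xi,h)\,d\xi,\qquad G'=Y,\quad G(0)=0.$$

Here $a\sim\sum h^ja_j$ is compactly supported, and $a_0$ is positive and even near $0$. This function solves (2.9) up to $O(h^\infty)$ near $x_t$ and depends smoothly on $\eta$. Taking the real part, we may assume $a(-\xi,h)=\overline{a(\xi,h)}$.

On the forbidden side there is no stationary point, so $u=O(h^\infty)$ and can be cut off. On the allowed side, stationary phase [19] gives two conjugate formal WKB solutions. These agree with $Re^{\pm i\sigma}$ up to constant factors, by uniqueness of the recursion above.

The first correction at a stationary point $\xi$ is a factor $1+hc_1(\xi)$, with $\xi^3c_1$ smooth. The same function $c_1$ serves both branches, and $c_1(-\xi)=\overline{c_1(\xi)}$. Hence the phase correction $h\,{\rm Im}\,c_1$ is odd in $\xi$, so its expansion in powers of $|x-x_t|^{1/2}$ has no constant term. It is therefore the Hadamard finite part (FP) of $\int\vartheta_2$.

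At the bounce we obtain in this way a real approximate solution $\Psi^L$. It vanishes for $n\le x_-/2$ and equals $R\cos\sigma$ on $M$, where the constant in $\sigma$ is now fixed:

$$\sigma=s+\frac\pi4+{\rm FP}\!\int_{x_-}^x\vartheta_2\,dx'+\mathcal O(\omega^{-2}).\tag{2.10}$$

The residual of $\Psi^L$ and all its $\omega$-derivatives are $O(\omega^{-\infty})$.

**Exact solutions.** Let $\Psi$ be a real exact solution. On $M$, write $(\Psi_n,\Psi_{n+1})$ as the values of $R(\alpha_n\cos\sigma+\beta_n\sin\sigma)$ at these two sites. The coefficients are given by Wronskians of $\Psi$ with the approximate solutions. By (2.3), the total variation of $(\alpha_n,\beta_n)$ over $M$ is $O(\omega^{-\infty})$ relative to its length. Normalize this length to one at some site.

We claim that if $\Psi_0=0$, then the norm of $\Psi$ to the left of $M$ is at most $\omega^C$. For $k=1$, the same bound holds to the right of $M$ if $\Psi$ is square summable.

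To prove this, use (2.9) and put

$$\kappa_n=Q_n/n^2,\qquad \mathcal E_n=(u_{n+1}-u_n)^2+\kappa_nu_nu_{n+1}.$$

The equation gives

$$\mathcal E_n-\mathcal E_{n-1}=(\kappa_n-\kappa_{n-1})u_{n-1}u_n-\frac{(u_{n+1}-u_{n-1})^2}{2n}.$$

Between $M$ and $x_t$ we have $0<\kappa_n\le2$. Consequently $(u_{n+1}-u_n)^2\le2\mathcal E_n$ and $\kappa_n(u_n+u_{n+1})^2\le4\mathcal E_n$, and so $\kappa_n|u_nu_{n+1}|\le\mathcal E_n$.

Since $Q$ has a simple zero, it follows that $\mathcal E_n/\mathcal E_{n-1}=1+O(1/|n-x_t|)$ outside a bounded distance from $x_t$. The product of these ratios is bounded above and below by powers of $\omega$. The remaining finitely many steps have bounded transfer matrices. Thus $u$ is polynomially bounded up to and just beyond $x_t$.

At distance at least one from $x_t$ on the forbidden side, $Q_n\le-1$. There $J_n=(n+\frac12)u_n(u_{n+1}-u_n)$ satisfies

$$J_n-J_{n-1}=(n-\tfrac12)(u_n-u_{n-1})^2-Q_nu_n^2/n\ \ge\ u_n^2/n .\tag{2.11}$$

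On the left, $J_0=0$, so $\sum_{m\le n}u_m^2/m\le J_n$. On the right, $J_n>0$ would force $|u|$ to increase from $n$ onward, contradicting square summability. Hence $J\le0$ there, and $\sum_{m>n}u_m^2/m\le-J_n$. This proves the claim.

Now sum (2.3) for $\Psi$ and $\Psi^L$ from $n=1$ to the edge of $M$. The claim shows that their Wronskian is $O(\omega^{-\infty})$. Hence the solution with $\Psi_0=0$ is, on $M$ and up to normalization,

$$\Psi^{reg}=R\cos\sigma+O(\omega^{-\infty}).\tag{2.12}$$

## III. Transition Amplitude of $k=1$ LQC

By (2.11), some solution is not square summable, so $L$ is essentially self-adjoint [20]. Its spectrum is discrete because $-(x\nabla)^2\ge0$ and $W\to\infty$ (compare [7]).

The construction at the recollapse gives a finitely supported approximate solution $\Psi^R$. On $M$ it equals $R\cos(\sigma-\Phi)$, where

$$\Phi(\omega)=S(\omega)+{\rm FP}\!\int_{x_-}^{x_+}\vartheta_2\,dx+\mathcal O(\omega^{-2}),\qquad S(\omega)=s(x_+,\omega).\tag{3.1}$$

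As in (2.12), the exact square summable solution $\Psi^{dec}$ agrees with $\Psi^R$ on $M$ up to $O(\omega^{-\infty})$. The period of the effective trajectory is $T=2S'$.

**The phase of one cycle.** Cut the integrals in (3.1) at $x=\omega$ and at $x=y_0\omega^{3/2}$, where $y_0<c^{-3/2}$ is fixed. The two outer pieces are smooth functions of $\eta$, multiplied by $\omega$ for $S$ and by $\omega^{-1}$ for $\vartheta_2$. At $\eta=0$, the bounce piece becomes that of the flat model. The recollapse piece becomes that of the Wheeler–DeWitt (WDW) model, in which $\theta=\lambda/x$ and $W=kc^2x^{4/3}$.

In the middle piece, put $p=\omega^2/x^2$, $q=W/\omega^2$ and $z=x^{-2/3}$. By (2.7),

$$\theta\,dx=\omega\,G_0\,\frac{dx}x,\qquad \vartheta_2\,dx=\omega^{-1}G_2\,\frac{dx}x,$$

where $G_0$ and $G_2$ are smooth in $(p,q,z)$. The variable $z$ enters only through derivatives of $q$, which are proportional to $q$. Both functions are therefore independent of $z$ at $q=0$, and each satisfies

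$$G(p,q,z)=G(p,0,0)+G(0,q,0)-G(0,0,0)+\mathcal O(|q|(p+z)).\tag{3.2}$$

Replacing $W$ by $kc^2x^{4/3}$ in $G(0,q,0)$ produces an error of the same size. This error is $\mathcal O(x^{-2/3})$, and its integral against $dx/x$ is $\mathcal O(\omega^{-2/3})$.

Each integral in (3.1) is thus the sum of two asymptotes, up to $\mathcal O(\omega^{-2/3})$ times its prefactor. The first is the large-$x$ asymptote of the flat integral up to $x$. The second is the small-$x$ asymptote of the WDW integral from $x$ to $x_+$.

For $\theta$, the two asymptotes are

$$\omega\ln\frac{4x}\omega+\omega\qquad\text{and}\qquad\frac{3\omega}2\Big(\ln\frac{2\omega}{cx^{2/3}}-1\Big).\tag{3.3}$$

For $\vartheta_2$ in the flat model, $\mu=\tan^2(\theta/2)/(2x)$, and (2.7) gives

$$\vartheta_2\,dx=-\frac2\omega\Big(\frac16+\frac{25}{48}\tan^2\frac\theta2+\frac5{16}\tan^4\frac\theta2\Big)\,d\cos\frac\theta2 .$$

Over $0<\cos(\theta/2)<1$, the finite-part integrals of $\tan^2(\theta/2)$ and $\tan^4(\theta/2)$ are $-2$ and $8/3$. The flat contribution is therefore $1/(12\omega)$.

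In the WDW model, with $Z=\omega/\lambda$, equation (2.7) reduces to

$$\vartheta_2\,dx=-\frac{1}{12\omega}(1-5Z^2)\,dZ.\tag{3.4}$$

Its finite-part integral from $Z=1$ to $Z=\infty$ is $-1/(18\omega)$. As a check, these two values are the Stirling terms of $-\arg\Gamma(i\omega)$ and $\arg\Gamma(1+3i\omega/2)$, the exact phases of the two limiting models.

Adding the contributions, we find

$$\Phi=S+\frac1{36\,\omega}+\mathcal O(\omega^{-5/3}),\qquad S=\frac\omega2\Big(\ln\frac{128\,\omega}{c^3}-1\Big)+\mathcal O(\omega^{1/3}).\tag{3.5}$$

In particular, $T=\ln(128\omega/c^3)+\mathcal O(\omega^{-2/3})$. Since $G_0(0,0,0)=1$ and $G_2(0,0,0)=0$, the same decomposition gives $s=\omega\ln(x/\omega)+\mathcal O(\omega)$ on $M$, and

$$\sigma=s+\frac\pi4+\mathcal O(\omega^{-1}),\qquad \partial_\omega^2s=\mathcal O(\omega^{-1}).\tag{3.6}$$

**The spectrum.** The number $\omega^2$ is an eigenvalue exactly when the Wronskian

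$$[\Psi^{reg},\Psi^{dec}]=\sin\Phi+O(\omega^{-\infty})$$

vanishes. Every large eigenfrequency therefore lies within $O(\omega^{-\infty})$ of a zero of $\sin\Phi$.

Conversely, consider the interval of radius $1/\omega$ about such a zero. Choose a site $n$ with $\theta\simeq\pi/2$ and $|\cos\sigma|\ge1/2$; one of two neighbouring sites will do. Neither solution vanishes at $n$ throughout the interval.

By Green's identity, $\Psi^{reg}_{n+1}/\Psi^{reg}_n$ strictly decreases with $\omega$, while $\Psi^{dec}_{n+1}/\Psi^{dec}_n$ strictly increases. Their difference changes sign with $\sin\Phi$, so it has exactly one zero in the interval. We have proved the following.

**Theorem 1.** *The large eigenvalues of $L$ are simple. They can be labelled as $\omega_j^2$, with consecutive integers $j$, so that*

$$\Phi(\omega_j)=\pi j+O(\omega_j^{-\infty}).$$

*The function $\Phi$ is determined to all orders by the above recursions and satisfies (3.5). In particular, $\omega_j\sim2\pi j/\ln j$.*

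The spacing of the $\omega_j$ is $\asymp1/\ln\omega$. Using bump functions of that width, we can change $\Phi$ by $\mathcal O(\omega^{-\infty})$ so that $\Phi(\omega_j)=\pi j$ exactly. We do so from now on.

**The eigenfunctions.** At $\omega=\omega_j$, the functions $\Psi^L$ and $(-1)^j\Psi^R$ join into one function $\Psi$ with residual $O(\omega^{-\infty})$. Neighbouring eigenvalues of $L$ are separated by $\asymp\omega/\ln\omega$. By the spectral theorem, $\Psi/\|\Psi\|$ is within $O(\omega^{-\infty})$ of the normalized eigenvector $|j\rangle$.

To find $\|\Psi\|$, differentiate the approximate equations with respect to $\omega$ and apply (2.3). For $n\in M$, up to $O(\omega^{-\infty})$,

$$2\omega\sum_{m\le n}\frac{(\Psi^L_m)^2}m=[\partial_\omega\Psi^L,\Psi^L]_n,\qquad 2\omega\sum_{m>n}\frac{(\Psi^R_m)^2}m=-[\partial_\omega\Psi^R,\Psi^R]_n.\tag{3.7}$$

At $\omega_j$ we have $(-1)^j\partial_\omega\Psi^R=\partial_\omega\Psi^L+\Phi'R\sin\sigma$. Adding the two identities gives $2\omega\|\Psi\|^2=\Phi'$.

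Put $B=R\sqrt{\omega/x}$, so that $B=|\dot x|^{-1/2}(1+\mathcal O(\omega^{-1}))$ by (2.8). Then, on $M$,

$$\langle n|j\rangle=\sqrt{2/\Phi'}\;B\cos\sigma\,\Big|_{\omega=\omega_j}+O(\omega_j^{-\infty}).\tag{3.8}$$

**The amplitude.** Assume that $n_i,n_f\in M(\omega)$ for every $\omega\in\Omega I$. Insert (3.8) into the spectral sum for (2.4), and apply Poisson summation in $j=\Phi/\pi$. This yields

$$A_{dep}=\frac1{2\pi}\sum_{r\in\mathbb Z}\ \sum_{\epsilon_i,\epsilon_f=\pm1}\int d\omega\;\chi\Big(\frac\omega\Omega\Big)B_iB_f\,e^{iF}+O(\Omega^{-\infty}),\tag{3.9}$$

$$F=\tau\omega-\epsilon_f\sigma_f+\epsilon_i\sigma_i-2r\Phi .$$

The subscripts $i,f$ denote evaluation at $n_i,n_f$. The sum converges absolutely, and the remainder is uniform in $\tau\in\mathbb R$.

The label $\Gamma=(r,\epsilon_i,\epsilon_f)$ describes a trajectory with $r$ recollapses. It is expanding or contracting at each end according to the sign $\epsilon$. Its duration at energy $\omega$ is

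$$\tau_\Gamma(\omega)=\epsilon_ft_f-\epsilon_it_i+rT.$$

Let $\omega_\Gamma$ solve $\tau_\Gamma=\tau$. The action (2.6) of this trajectory is, modulo $2\pi$,

$$\mathcal S_\Gamma=\big(\tau\omega-\epsilon_fs_f+\epsilon_is_i-2rS\big)\big|_{\omega=\omega_\Gamma}.$$

To see this, follow $\theta$ continuously through the bounces and use that $n_i$ and $n_f$ are integers.

By (3.5) and (3.6),

$$F'=\tau-\tau_\Gamma+\mathcal O\big((1+|r|)\omega^{-2}\big),$$

and $\partial_\omega\tau_\Gamma\asymp r/\omega$ for all $r$ above a fixed $r_0$. Suppose that $\tau\ge C_0\ln\Omega$ with $C_0$ large.

If $r\le r_0$, or if no $\omega_\Gamma$ lies in $\Omega I$, then $|F'|\gtrsim1+|r|$ on the support of the integrand. Repeated integration by parts shows that all such terms together contribute $O(\Omega^{-\infty})$.

In each remaining term, use $\omega/\Omega$ as the integration variable. Then $F/(r\Omega)$ has bounded higher derivatives, and its second derivative is negative and bounded away from zero. Stationary phase [19] applies uniformly, with large parameter $r\Omega$. The stationary point differs from $\omega_\Gamma$ by $O(1/\Omega)$, which changes the phase by $O(r/\Omega^3)$. Finally, $2(\Phi-S)=1/(18\omega)+O(\omega^{-5/3})$. This proves the next theorem.

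**Theorem 2.** *Suppose that $n_i,n_f\in M(\omega)$ for all $\omega\in\Omega I$. Then (3.9) holds for all $\tau$. For $\tau\ge C_0\ln\Omega$,*

$$A_{dep}=\sum_\Gamma\frac{\exp i\Big[\mathcal S_\Gamma-\frac\pi4(1+\epsilon_f-\epsilon_i)-\dfrac{r}{18\,\omega_\Gamma}\Big]}{\sqrt{2\pi\,|\dot x_i\dot x_f|\;\partial_\omega\tau_\Gamma}}\ \Big[\chi\Big(\frac{\omega_\Gamma}\Omega\Big)+O\Big(\frac1\Omega+\frac r{\Omega^{5/3}}\Big)\Big]+O(\Omega^{-\infty}).\tag{3.10}$$

*The sum runs over all effective trajectories from $n_i$ to $n_f$ with duration $\tau$ and energy in $\Omega I$. The constants are independent of $\tau$, $r$, $n_i$ and $n_f$. The formula for $A_{tls}$ is the same, with each term divided by $2\omega_\Gamma$.*

The prefactor in (3.10) is the Van Vleck factor $|\partial^2\mathcal S_\Gamma/\partial x_i\partial x_f|^{1/2}/\sqrt{2\pi}$. For shorter times, the same evaluation applies to any term of (3.9) with a uniformly nondegenerate stationary point.

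Thus the effective action gives each term correctly when $r\ll\Omega$, and gives the wrong phase when $r$ reaches order $\Omega$. The explicit correction $-r/(18\omega_\Gamma)$ extends the range to $r\ll\Omega^{5/3}$.

## IV. Transition Amplitude of $k=-1$ LQC

In the open model, $M$ is unbounded. The variation estimate of Section II shows that $(\alpha_n,\beta_n)$ converges as $n\to\infty$. Since $R^2\asymp x^{-2/3}$ there, every solution is square summable.

The operator is thus in the limit circle case, as happens for a positive cosmological constant [10]. Its self-adjoint extensions have discrete spectrum. They are specified by conditions $[\Psi,\Psi^*]_\infty=0$, where $\Psi^*$ is a nonzero real solution at one fixed real energy [20].

At large $x$, the difference $\theta(x,\omega)-\theta(x,0)=O(\omega^2x^{-5/3})$ is integrable, and so are all $\vartheta_j$ with $j\ge2$. Hence $\Psi^*$ has asymptotic phase $s_\infty(x)+\pi/4$, where $s_\infty$ is an antiderivative of $\theta(x,0)$. The constant of integration in $s_\infty$, modulo $\pi$, labels the extension. Define

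$$S(\omega)=\lim_{x\to\infty}(s-s_\infty),\qquad \Phi(\omega)=\lim_{x\to\infty}\Big(\sigma-s_\infty-\frac\pi4\Big).\tag{4.1}$$

The ratios of $R$ and of $\theta$ at two different energies tend to one. Therefore $\Psi^R=R\cos(\sigma-\Phi)$ satisfies the boundary condition. By the variation estimate, it is within $O(\omega^{-\infty})$ of the exact solution satisfying that condition, which takes the place of $\Psi^{dec}$. Moreover $\partial_\omega(\sigma-\Phi)\to0$ and $\partial_\omega\theta/\theta\to0$, so (3.7) has no boundary term at infinity.

An effective trajectory reaches $x=\infty$ at the finite scalar field time $T/2=S'$ after its bounce. We continue it by $\theta\to-\theta$ and count this as a recollapse. Equation (4.1) removes the energy-independent divergence of its action.

It remains to check (3.5) and (3.6). The bounce piece and the middle piece are treated as before. For $x\ge y_0\omega^{3/2}$, both $\lambda^2/x^2$ and $x^{-2/3}$ are $\mathcal O(\omega^{-1})$. Replacing the integrands by their WDW forms therefore changes $\int[\theta(x,\omega)-\theta(x,0)]dx$ by $\mathcal O(1)$ and $\int\vartheta_2dx$ by $\mathcal O(\omega^{-2})$. Also $s_\infty=\frac32cx^{2/3}+\mathcal O(\ln x)$.

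The WDW contribution to $S$ is

$$\frac32\int_{cx^{2/3}}^\infty\Big(\sqrt{\omega^2+\zeta^2}-\zeta\Big)\frac{d\zeta}\zeta-\frac32cx^{2/3}.$$

Its small-$x$ asymptote is again the second expression in (3.3). Equation (3.4) also remains valid, with $Z$ now running from $1$ to $0$. Its integral is again $-1/(18\omega)$. This gives (3.5).

In the outer region, $s=s_\infty+S+\mathcal O(\omega)$ and $\int|\vartheta_2|dx=O(\omega^{-1})$, with the corresponding derivative bounds. This gives (3.6).

The rest of Section III uses only these facts. Hence **Theorems 1 and 2 hold for $k=-1$, for every self-adjoint extension**, with $S$ defined by (4.1). The extension adds a constant to $S$ and does not affect the coefficient $1/36$.

## V. Lifetime of the Effective Dynamics in $k=\pm1$ LQC

Let $T=T(\Omega)$ and $t(n)=t(n,\Omega)$, extended by $0$ below $x_-$ and by $T/2$ above $x_+$. Between the bounce and the curvature scale, $t(n)\simeq\ln(4n/\Omega)$. Distances in $t$ thus measure relative changes of volume.

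Let $\omega_{j_0}$ be the eigenfrequency closest to $\Omega$. Consider a normalized state $\sum_mc_m|j_0+m\rangle$ whose frequencies satisfy

$$|\omega_{j_0+m}-\Omega|\le\Delta,\qquad 1\le\Delta\le\Omega^{1/2}.\tag{5.1}$$

It contains $O(\Delta T)$ levels. We associate to it a normalized wave function on a circle of length $T$:

$$\varphi_\tau(t)=T^{-1/2}\sum_mc_m\,e^{i\tau\omega_{j_0+m}}\,e^{-2\pi imt/T}.$$

Regard $\omega_j=\Phi^{-1}(\pi j)$ as a smooth function of $j$. In the window (5.1), equation (3.5) gives

$$\frac{d\omega_j}{dj}=\frac{2\pi}T+O\Big(\frac{\Delta}{\Omega T^2}\Big),\qquad \frac{d^2\omega_j}{dj^2}=-\frac{4\pi^2}{\Omega T^3}\Big[1+O\Big(\frac\Delta\Omega+\Omega^{-2/3}\Big)\Big].\tag{5.2}$$

**The volume distribution.** For $n\in M(\Omega)$ and $\omega,\omega'$ in the window,

$$[\Psi^L(\omega),\Psi^L(\omega')]_n=\sin\big(\sigma(n,\omega)-\sigma(n,\omega')\big)+O(|\omega-\omega'|/\Omega)+O(\Omega^{-\infty}).$$

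Indeed, factor the phases at site $n$ out of the Wronskians of $Re^{\pm i\sigma}$. The remaining factors equal $0$ or $\pm2i$ at $\omega=\omega'$, up to $O(\Omega^{-\infty})$. Their derivatives in $\omega'$ are $O(xR^2\theta/\Omega)=O(1/\Omega)$.

Let $\Pi_n$ project onto volumes $v\le4n$. Green's identity and the normalization $2\omega\|\Psi\|^2=\Phi'$ now give

$$\begin{aligned}\langle j|\Pi_n|l\rangle&=\frac{\sin(\sigma(n,\omega_j)-\sigma(n,\omega_l))}{(\omega_j-\omega_l)\sqrt{\Phi'(\omega_j)\Phi'(\omega_l)}}+O\Big(\frac\Delta{\Omega T}\Big)\\&=\frac1T\int_{-t(n)}^{t(n)}e^{2\pi i(j-l)t/T}dt+O\Big(\frac\Delta{\Omega T}\Big).\end{aligned}$$

The second line uses (5.2) and $\partial_\omega\sigma=t(n)+O(\Delta/\Omega)$. The case $j=l$ follows in the same way from (3.7).

The error matrix has dimension $O(\Delta T)$, so its norm is $O(\Delta^2/\Omega)$. Hence, uniformly in $\tau\in\mathbb R$,

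$${\rm Prob}_\tau(v\le4n)=\int_{-t(n)}^{t(n)}|\varphi_\tau(t)|^2dt+O(\Delta^2/\Omega).\tag{5.3}$$

An effective trajectory of energy $\Omega$ that bounces at $\tau_0$ has position $t=d(\tau):={\rm dist}(\tau-\tau_0,T\mathbb Z)$. For a fixed tolerance $\ell>0$, let $P_\ell(\tau)$ be the probability that $|t(n)-d(\tau)|\le\ell$.

The parts of the orbit outside $M$ have $t$-length $O(\sqrt\delta)$, and the lattice spacing in $t$ on $M$ is $O(1/\Omega)$. Choose $\delta$ small in terms of $\ell$. By (5.3), up to $O(\Delta^2/\Omega)$, the probability $P_\ell$ lies between the masses of $|\varphi_\tau|^2$ within distances $\ell/2$ and $2\ell$ of the pair of points $\pm(\tau-\tau_0)$.

**States that follow the trajectory.** Take $\tau_0=0$ and $c_m\propto g(m/\Delta T)$, where $g\ge0$ is a smooth bump function of small support. For $|\tau|\le NT$, equation (5.2) gives

$$\begin{aligned}\int\Big[1-\cos\frac{2\pi(t-\tau)}T\Big]|\varphi_\tau|^2dt&=1-\sum_mc_mc_{m+1}\cos\Big[\tau\Big(\omega_{j_0+m+1}-\omega_{j_0+m}-\frac{2\pi}T\Big)\Big]\\&=O\Big(\frac1{\Delta^2T^2}+\frac{N^2\Delta^2}{\Omega^2T^2}\Big).\end{aligned}$$

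The mean square distance from $t=\tau$ on the circle is therefore $O(\Delta^{-2}+N^2\Delta^2/\Omega^2)$. If $N=o(\Omega)$, choose $\Delta=\min\{(\Omega/N)^{1/2},\Omega^{1/4}\}$. Then both this distance and the error in (5.3) tend to zero.

**A bound for all states.** For fixed $t$, the function $\varphi_\tau(t\pm\tau)$ is an exponential sum in $\tau$ with frequencies $\nu_m=\omega_{j_0+m}\mp2\pi m/T$.

By (5.2), $\nu_m$ is concave in $m$, with second derivative $\asymp-1/(\Omega T^3)$. An interval of length $1/(NT)$ thus contains at most

$$K=C\big(1+T\sqrt{\Omega/N}\big)$$

of these frequencies.

Majorize the indicator function of $[0,NT]$ by a Fejér kernel whose Fourier transform is supported in $[-1/NT,1/NT]$. In the resulting quadratic form in the $c_m$, each row has $O(K)$ nonzero entries. Consequently,

$$\frac1{NT}\int_0^{NT}|\varphi_\tau(t\pm\tau)|^2d\tau\le\frac{CK}T .$$

Integrating over a $t$-interval of length $4\ell$ bounds the time average of $P_\ell$.

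**Revivals.** Let $\Omega=\omega_{j_0}$ and $\Delta\le\Omega^{1/4}$. For $|\tau|\le\tau_{rev}:=\Omega T^3/\pi$, Taylor's formula and (5.2) give

$$\tau\omega_{j_0+m}=\tau\Omega+\frac{2\pi m\tau}T-2\pi m^2\frac\tau{\tau_{rev}}+O(T^2\Omega^{-1/6}).$$

At $\tau=\tau_{rev}$, the quadratic term is a multiple of $2\pi$. At $\tau=\tau_{rev}/4$, it contributes the factor

$$e^{-i\pi m^2/2}=\frac{1-i}2+\frac{1+i}2(-1)^m.$$

We collect these conclusions.

**Theorem 3.** *In the closed model, and in every self-adjoint extension of the open model, states satisfying (5.1) obey (5.3) for all times. Fix $\ell>0$ and let $\Omega\to\infty$.*

*(a) If $1\le N=o(\Omega)$, there are states for which $P_\ell(\tau)\to1$ uniformly over $N$ cycles.*

*(b) For every state satisfying (5.1) and every $\tau_0$,*

$$\frac1{NT}\int_0^{NT}P_\ell(\tau)\,d\tau\le C_\ell\Big(\sqrt{\frac\Omega N}+\frac1{\ln\Omega}+\frac{\Delta^2}\Omega\Big).$$

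*In particular, this average tends to zero if $N/\Omega\to\infty$ and $\Delta=o(\sqrt\Omega)$.*

*(c) Let $\Omega$ be an eigenfrequency and $\Delta\le\Omega^{1/4}$. Up to a phase and an $L^2$ error tending to zero,*

$$\varphi_\tau(t)=\varphi_0(t-\tau)\quad\text{at }\tau=\tau_{rev},$$

$$\varphi_\tau(t)=\tfrac{1-i}2\,\varphi_0(t-\tau)+\tfrac{1+i}2\,\varphi_0(t-\tau-T/2)\quad\text{at }\tau=\tau_{rev}/4.$$

A localized universe therefore returns to its effective trajectory after $\Omega T^2/\pi$ cycles. At a quarter of that time, it is an equal superposition of two universes half a cycle apart. In the closed model, the classical Friedmann equation gives $\Omega\simeq\pi a_{\max}^2/(2\ell_p^2)$. The lifetime in cycles is thus set by the square of the maximal radius in Planck units.

In conclusion, the effective actions obtained formally in [1] do govern the amplitudes of both curved models, in the timeless and in the deparameterized framework. They do so for a number of cycles small compared with the scalar momentum, and this range is sharp. Beyond it, the amplitude acquires a computable phase, and narrow wave packets spread and later revive. Our proofs concern large scalar momentum and the simplified operators on the lattice $v=4n$. Theorem 2 excludes end points at the turning points, and Theorem 3 does not cover states of momentum width comparable to or larger than $\sqrt\Omega$.
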